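\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont,esint,slashed}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\slashed{D}}
\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\na}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\diverg}{div}
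\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Optimal regularity for the sigma model with gravitino]{Optimal Regularity for the Nonlinear Sigma Model with Rough Gravitino and Measurable Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study critical points of the two-dimensional nonlinear sigma model with gravitino when the domain metric is only bounded and measurable. The map is shown to be H\"older continuous whenever the gravitino lies in the closure of the bounded sections in weak $L^4$. This includes the case of an $L^4$ gravitino, left open by Jost, Wu and Zhu. Every rearrangement-invariant space not contained in that closure admits discontinuous critical points, already on the round sphere. For $L^p$ gravitinos with $p\ge4$ we determine the optimal Sobolev exponent of the map in terms of $p$ and the distortion of the metric.
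\end{abstract}

\maketitle

\section{Introduction}

The supersymmetric nonlinear sigma model couples a map and a vector spinor to two fields on a surface, a metric and a gravitino. Its version with commuting fields was formulated by Jost, Ke\ss ler, Tolksdorf, Wu and Zhu~\cite{JKTWZ}. It extends the theories of harmonic maps and of Dirac-harmonic maps~\cite{CJLW}, whose weak solutions on surfaces are known to be smooth~\cite{Helein,Riviere,WangXu}. The action contains no derivative of the gravitino, and, as we shall recall, none of the metric either. It is therefore natural to ask for a regularity theory in which neither field is differentiable.

Let $M$ be a closed oriented surface with a spin structure and real spinor bundle $S$ of rank four, and let $(N,h)$ be a closed Riemannian manifold of dimension $n\ge1$. On the space
\[
\cX=\{(\phi,\psi)\mid \phi\in W^{1,2}(M,N),\ \psi\in W^{1,4/3}(S\otimes\phi^*TN)\}
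\]
the action functional is
\begin{equation}\label{action}
\A(\phi,\psi;g,\chi)=\int_M|\dd\phi|^2+\la\psi,\D\psi\ra-4\la(\mathds{1}\otimes\phi_*)Q\chi,\psi\ra-|Q\chi|^2|\psi|^2-\frac16R^N(\psi)\dd\vol_g .
\end{equation}
The metric $g$ and the gravitino $\chi$, a section of $S\otimes TM$, are parameters. The operator $Q$ projects onto the kernel of Clifford multiplication, and $R^N(\psi)=R^N_{ijkl}\la\psi^i,\psi^k\ra\la\psi^j,\psi^l\ra$.

The main theorem of~\cite{JKTWZ} states that critical points are smooth if $g$ and $\chi$ are smooth. Jost, Wu and Zhu~\cite{JWZ} then asked for the weakest assumption on the gravitino, and for the regularity which it yields. For smooth $g$ and $\chi\in L^p$ with $p>4$ they proved that $\phi\in W^{1,p}$ and $\psi\in W^{1,p/2}$. They left open the conformally invariant case $p=4$, where their iteration does not start. To our knowledge this is the best earlier result on surfaces.

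We answer their question for all integrability conditions, and we remove the smoothness of the metric as well. Fix a smooth reference metric $g_0$, with respect to which all function spaces are taken. A measurable metric $g$ is called \emph{bounded} if $\Lambda^{-1}g_0\le g\le\Lambda g_0$ for some $\Lambda$. It has \emph{distortion at most $K$} if, almost everywhere, $|X|_g\le K|Y|_g$ for all $g_0$-unit vectors $X,Y$ at the same point. When $g$ is smooth we take $g_0=g$ and $K=1$. For $4\le p\le\infty$ define $q_*=q_*(p,K)\in(2,\infty]$ by
\begin{equation}\label{qstar}
\frac1{q_*}=\max\Big\{\frac1p+\frac{K-1}{4K},\ \frac{K-1}{2K}\Big\}.
\end{equation}
Fractions with denominator $K-1$ are infinite for $K=1$.

\begin{thm}\label{main}
Let $g$ be a bounded measurable metric of distortion at most $K$, and suppose that
\begin{equation}\label{G}
\lim_{\lambda\to\infty}\lambda^4\vol\{|Q\chi|>\lambda\}=0 .
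\end{equation}
Then every critical point $(\phi,\psi)\in\cX$ of $\A$ satisfies
\[
\phi\in W^{1,q}\quad\text{for all }q<\frac{4K}{2K-1},\qquad \psi\in L^r\quad\text{for all }r<\frac{4K}{K-1}.
\]
In particular $\phi\in C^{0,\al}$ for all $\al<\frac1{2K}$. Moreover:
\begin{enumerate}
\item If $Q\chi\in L^p$ with $4\le p\le\infty$, then $\phi\in W^{1,q}$ for all $q<q_*(p,K)$.
\item If $g$ is smooth, then $\phi\in W^{1,q}$ and $\psi\in W^{1,q/2}$ for all $2<q<4$.
\end{enumerate}
\end{thm}

Condition~\eqref{G} describes the closure of $L^\infty$ in the weak space $L^{4,\infty}$. It holds in $L^4$ and in every Lorentz space $L^{4,s}$ with $s<\infty$. The action is finite on $\cX$ for every $\chi\in L^{4,\infty}$, so one might hope to do without~\eqref{G}. This is impossible.

\begin{thm}\label{necessity}
Let $M$ be the round sphere and let $N$ be arbitrary. Let $D\colon(0,\infty)\to[0,\infty)$ be nonincreasing with $\limsup_{\lambda\to\infty}\lambda^4D(\lambda)>0$. Then there are a constant $C$ and a gravitino $\chi\in L^{4,\infty}$ with
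\[
\vol\{|\chi|>C\lambda\}\le D(\lambda)\qquad\text{for all }\lambda>0,
\]
for which $\A$ has a critical point $(\phi,\psi)\in\cX$ with $\phi$ discontinuous.
\end{thm}

Thus membership of $|\chi|$ in a rearrangement-invariant function space forces the continuity of $\phi$ \emph{if and only if} every function in that space satisfies~\eqref{G}. The exponents are optimal too.

\begin{thm}\label{sharp}
Let $(M,g_0)$ and $N$ be the round two-sphere, $K\ge1$, $4\le p\le\infty$ and $(p,K)\neq(\infty,1)$. There is a bounded measurable metric of distortion $K$, equal to $g_0$ if $K=1$, for which each of the following occurs for some $L^p$ gravitino and some critical point.
\begin{enumerate}
\item $\phi\notin C^{0,\al}$ for all $\al>1-2/q_*$, and, if $K>1$ or $p=4$, also $\phi\notin W^{1,q_*}$.
\item If $K>1$: $\psi\notin L^{4K/(K-1)}$.
\item If $K=1$ and $p=4$: $\phi\notin C^{0,1/2}$, $\psi\notin L^\infty$ and $\psi\notin W^{1,2}$.
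\end{enumerate}
\end{thm}

For harmonic maps from surfaces with bounded measurable metrics, H\"older continuity is due to Ishizuka and Wang~\cite{IW}. The exponent $2K/(K-1)$ in~\eqref{qstar} is the one known for linear equations from the work of Astala~\cite{Astala} and Leonetti--Nesi~\cite{LN}. The other exponent comes from the coupling to the spinor.

In~\cite{JKTWZ,JWZ} the spinor is improved first and the map afterwards. Under~\eqref{G} both coupling terms are critical, so we treat the two equations together. In H\'elein's Coulomb frame they form a homogeneous linear system for $(\dd\phi,\psi)$, whose coefficients are small on small discs. We invert this system in two spaces at once, a standard device known as regularity lifting~\cite{ChenLi}. The main analytic ingredient is a Sobolev inequality for the Dirac operator of a measurable metric, Lemma~\ref{dirac}. Its proof adapts to spinors the weighted method which Astala, Iwaniec and Saksman~\cite{AIS} introduced for Beltrami operators.

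After collecting the tools in Section~\ref{sec:prelim}, we define the action for rough data and derive its Euler--Lagrange equations. Theorem~\ref{main} is proved in Section~\ref{sec:reg}, and Theorems~\ref{necessity} and~\ref{sharp} in Section~\ref{sec:ex}. The last section contains the proof of Lemma~\ref{dirac}.

\section{Preliminaries}\label{sec:prelim}

We write $B_\delta$ for the disc of radius $\delta$ about $0\in\CC$, and $f_1\asymp f_2$ if $C^{-1}f_1\le f_2\le Cf_1$. We embed $N$ isometrically in $\R^L$. The nearest point projection onto $N$ is denoted by $\pi_N$, and the orthogonal projection onto $T_yN$ by $\Pi(y)$. Along a map $\phi$ we abbreviate $\Pi=\Pi(\phi)$.

\subsection{}\label{lorentz}
We use the following facts on Lorentz spaces~\cite{BL,ONeil}. In two dimensions $W^{1,4/3}\subset L^{4,4/3}\subset L^{4,2}$. Multiplication is bounded in the cases
\[
L^{4,2}\cdot L^{4,2}\subset L^{2,1},\quad L^{4,\infty}\cdot L^{4,2}\subset L^2,\quad L^{2,1}\cdot L^{2,\infty}\subset L^1,\quad L^{s_1,\infty}\cdot L^{s_2,\infty}\subset L^{s,\infty},
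\]
where $\frac1s=\frac1{s_1}+\frac1{s_2}$. For $1<s<\infty$ we give $L^{s,\infty}$ a Banach space norm. If a linear operator is bounded from $L^m$ to $L^r$ for $m$ in an open interval, with $\frac1m-\frac1r$ fixed, then by real interpolation it is bounded from $L^{m,\infty}$ to $L^{r,\infty}$ for the same exponents.

The Cauchy transform $\cC f=\frac1{\pi z}*f$ satisfies $\cC\db f=f$ for compactly supported distributions. It maps $L^1$ to $L^{2,\infty}$, and $L^m$ to $L^r$ when $1<m<2$ and $\frac1r=\frac1m-\frac12$. The operator $\na\cC$, and in particular the Beurling transform $\cB=\p\cC$, is bounded on $L^s$ for $1<s<\infty$.

\subsection{}
Let $\mu$ be measurable and compactly supported in $\CC$, with $|\mu|\le\frac{K-1}{K+1}$, and set
\[
\cL\Phi=\db\Phi-\p(\mu\Phi).
\]
By the theorem of Astala--Iwaniec--Saksman~\cite{AIS}, $I-\cB\mu$ is invertible on $L^s(\CC)$ for $\frac{2K}{K+1}<s<\frac{2K}{K-1}$. We need it in the following form.

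\begin{lemma}\label{beltrami}
There are linear operators $\cS$ and $\cT$, independent of $s$, which are bounded as follows:
\begin{align*}
\cS&\colon L^{s,\infty}\to L^{s,\infty} &&\text{for }2\le s<\tfrac{2K}{K-1},\\
\cT&\colon L^1\to L^{2,\infty},\quad \cT\colon L^{m,\infty}\to L^{s,\infty}&&\text{for }2<s<\tfrac{2K}{K-1},\ \tfrac1m=\tfrac1s+\tfrac12 .
\end{align*}
If $\Phi,W\in L^2$ and $H\in L^1$ have compact support and $\cL\Phi=\diverg W+H$, then $\Phi=\cS W+\cT H$.
\end{lemma}

\begin{proof}
Let $s_0<s_1$ lie in the range of invertibility. If $\Phi\in L^{s_0}+L^{s_1}$ and $\Phi=\cB(\mu\Phi)$, then $\mu\Phi\in L^{s_0}$, so $\Phi\in L^{s_0}$ and $\Phi=0$. Hence the inverses for different exponents are compatible. By interpolation $I-\cB\mu$ is invertible on $L^{s,\infty}$ in the same range. Put $\cS W=(I-\cB\mu)^{-1}\diverg\cC W$ and $\cT H=(I-\cB\mu)^{-1}\cC H$. The representation follows by applying $\cC$ to the equation.
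\end{proof}

\subsection{}
The next lemma provides H\'elein's Coulomb frame~\cite{Helein}. Its construction from Rivi\`ere's gauge, which needs no assumption on $TN$, appears in Appolloni--Sharp~\cite{AS}. We include the short argument. It uses Wente's estimate in the following form~\cite[Chapter 3]{Helein}: if $f_1,f_2\in W^{1,2}(B_1)$, then the solution of $\Delta\xi=\na^\perp f_1\cdot\na f_2$ with zero boundary values satisfies
\begin{equation}\label{wente}
\|\na\xi\|_{L^{2,1}}\le C\|\na f_1\|_{L^2}\|\na f_2\|_{L^2}.
\end{equation}
By integration by parts this implies $|\int f_1\na f_2\cdot\na^\perp f_3|\le C\prod_i\|\na f_i\|_{L^2}$ if $f_1$ is bounded and $f_3\in W^{1,2}_0(B_1)$.

\begin{lemma}\label{frame}
If $\phi\in W^{1,2}(B_\delta,N)$ has sufficiently small energy, there is $E\in W^{1,2}(B_\delta,\R^{L\times n})$ with $E^TE=I$, $EE^T=\Pi$ and $\omega:=E^T\dd E\in L^{2,1}(B_\delta)$.
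\end{lemma}

\begin{proof}
By scaling let $\delta=1$. Since $\Pi(\na\Pi)\Pi=0$, the antisymmetric matrix $\Omega=\Pi\na\Pi-(\na\Pi)\Pi$ satisfies $\na\Pi=[\Pi,\Omega]$ and $\Pi\Omega\Pi=0$. As $\|\Omega\|_{L^2}$ is small, \cite[Lemma A.3]{Riviere} gives $P\in W^{1,2}(B_1,SO(L))$ and $\xi\in W^{1,2}_0(B_1,\mathfrak{so}(L))$ with
\[
P^{-1}\na P+P^{-1}\Omega P=\na^\perp\xi,\qquad\|\na\xi\|_{L^2}\le C\|\Omega\|_{L^2}.
\]
The projection $\Pi_0=P^{-1}\Pi P$ satisfies $\na\Pi_0=[\Pi_0,\na^\perp\xi]$. Pairing with $\na\Pi_0$ and integrating gives $\|\na\Pi_0\|_{L^2}^2\le C\|\na\xi\|_{L^2}\|\na\Pi_0\|_{L^2}^2$, so $\Pi_0$ is constant.

Let the columns of $E_0$ be an orthonormal basis of its range, and put $E=PE_0$. Then $E^TE=I$, $EE^T=\Pi$ and $E^T\na E=\na^\perp\xi_0$ with $\xi_0=E_0^T\xi E_0$. Taking the curl shows that the entries of $\Delta\xi_0$ are sums of Jacobians of entries of $E$. Now apply~\eqref{wente}.
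\end{proof}

\section{The Action Functional}

Let $S$ be the spinor bundle of $g_0$, as in~\cite{JKTWZ}, with spin connection $\na^0$. Its fiber is the space $\mathbb H$ of quaternions. A local oriented $g_0$-orthonormal frame $\epsilon_1,\epsilon_2$ acts on it by skew-symmetric maps $\gamma_1,\gamma_2$, which in a corresponding spin frame are left multiplication by $i$ and $j$.

Let $b$ be the positive $g_0$-symmetric endomorphism with $g(b\,\cdot,b\,\cdot)=g_0$. Then $e_\al=b\epsilon_\al$ is a $g$-orthonormal frame, with dual frame $e^\al$. Following Bourguignon--Gauduchon~\cite{BG}, we identify the spinors of $g$ with $S$ in such a way that $e_\al$ acts as $\gamma_\al$. This is the identification by which the metric is varied in this model~\cite{JKTWZ2}. We regard $\psi$ as a section of $S\otimes\R^L$ with $\Pi\psi=\psi$, and let $\na^0$ act componentwise.

For smooth $g$ the two spin connections differ by a real one-form times $\gamma_1\gamma_2$. Since $\gamma_\al\gamma_1\gamma_2$ is skew-symmetric, this difference drops out of the Dirac term, as is well known:
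\begin{equation}\label{diracterm}
\la\psi,\D\psi\ra=\la\psi,\gamma_\al\na^0_{e_\al}\psi\ra .
\end{equation}
The right side contains no derivative of $g$, and it defines the Dirac term for bounded measurable metrics.

Only $Q\chi$ enters the action. From now on we therefore assume $\chi=Q\chi$, that is, $\chi=\chi^\al\otimes e_\al$ with $\gamma_\al\chi^\al=0$. We introduce the $\phi^*TN$-valued one-form
\[
V=-2\la\chi^\al,\psi\ra_S\,e^\al .
\]
The third term of~\eqref{action} equals $2\la V,\dd\phi\ra$. If $\chi\in L^{4,\infty}$, then $|\chi||\psi|\in L^2$ by Section~\ref{lorentz}. Hence $V\in L^2$ and $\A$ is finite on $\cX$.

\begin{Def}
A pair $(\phi,\psi)\in\cX$ is a critical point if the derivative of $\A$ at $t=0$ vanishes along
\[
\phi_t=\pi_N(\phi+tv),\qquad\psi_t=\Pi(\phi_t)(\psi+t\eta)
\]
for all smooth $v\colon M\to\R^L$ and all smooth sections $\eta$ of $S\otimes\R^L$.
\end{Def}

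By~\eqref{diracterm}, the action is unchanged when $g,\psi,\chi^\al$ are replaced by $e^{2f}g$, $e^{-f/2}\psi$, $e^{-f/2}\chi^\al$ for a smooth function $f$. This is its conformal invariance.

\section{Euler--Lagrange Equations}

\subsection{}
For smooth data the equations are~\cite[Theorem 1.1]{JKTWZ}
\begin{equation}\label{EL}
\begin{split}
\diverg^\phi(\dd\phi+V)&=\tfrac12R^N(\psi,e_\al\cdot\psi)\phi_*e_\al-\tfrac1{12}S\na R(\psi),\\
\D\psi&=|\chi|^2\psi+2\chi^\al\otimes\phi_*e_\al+\tfrac13SR(\psi).
\end{split}
\end{equation}
Here $\diverg^\phi$ is the covariant divergence. The terms $SR(\psi)$ and $S\na R(\psi)$ arise by inserting $\psi$ into three arguments of $R^N$ and into the four curvature arguments of $\na R^N$. The weak form of~\eqref{EL} contains no derivative of $\chi$. By approximation it also gives the first variation wherever $g$ is smooth, $\chi$ is locally bounded and $(\phi,\psi)$ is locally Lipschitz.

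For general $g$ and $\chi\in L^{4,\infty}$ we need only the structure of the first variation. Dominated convergence allows us to differentiate under the integral. The variation fields are
\[
\dot\phi=X:=\Pi v,\qquad\dot\psi=\Pi\eta+\psi^\perp,\qquad\psi^\perp:=(D\Pi(\phi)X)\psi .
\]
The field $\psi^\perp$ is normal to $N$, and $|\psi^\perp|\le C|X||\psi|$. The Dirac term contributes $\mathfrak d(\dot\psi)$, where
\[
\mathfrak d(\eta)=\la\eta,\gamma_\al\na^0_{e_\al}\psi\ra+\la\psi,\gamma_\al\na^0_{e_\al}\eta\ra .
\]
We have $(I-\Pi)\na^0\psi=(\dd\Pi)\psi$, and $\Pi\na^0\nu=-(\dd\Pi)\nu$ for every normal field $\nu$. Therefore $\mathfrak d(\nu)$ is pointwise linear in $\nu$ and bounded by $C|\dd\phi||\psi||\nu|$. We apply this to $\nu=\psi^\perp$ and $\nu=(I-\Pi)\eta$. The field $\psi^\perp$ does not contribute to the two gravitino terms, because it is paired there with tangent vectors. The variation of the curvature term is pointwise linear in $(X,\eta)$ and bounded by $C(|X||\psi|^4+|\eta||\psi|^3)$.

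Altogether the first variation equals
\begin{equation}\label{variation}
\int_M 2\la\dd\phi+V,\dd X\ra_g-2\la f,X\ra+\mathfrak d(\eta)-\la G_1,\eta\ra\dd\vol_g ,
\end{equation}
where $f$ and $G_1$ do not depend on $(v,\eta)$ and satisfy
\begin{equation}\label{growth}
|f|\le C\big(|\psi|^2|\dd\phi|+|\psi|^4\big),\qquad |G_1|\le C\fb\big(|\dd\phi|+\fb|\psi|\big),\qquad\fb:=|\chi|+|\psi| .
\end{equation}
In particular $f\in L^1$ and $G_1\in L^{4/3,\infty}$. At a critical point we obtain
\begin{equation}\label{E1}
\int_M\la\dd\phi+V,\dd X\ra_g\dd\vol_g=\int_M\la f,X\ra\dd\vol_g .
\end{equation}
This holds for every $X\in W^{1,2}\cap L^\infty$ with $\Pi X=X$. Indeed, take uniformly bounded smooth $v_k$ converging to $X$ in $W^{1,2}$ and almost everywhere. Then $\Pi v_k\to X$ in the same sense.

\subsection{}\label{local}
We now pass to complex notation. Choose a coordinate $z$, isothermal for $g_0$, on a neighborhood of $\overline{B_1}$, and take $\epsilon_\al$ parallel to the coordinate axes. The vector fields $A_\al=\sqrt{\det g}\,e_\al$ are the columns of a symmetric positive matrix $A$. Both $A$ and $A^{-1}$ are bounded, and the eigenvalues $\lambda_1\ge\lambda_2$ satisfy $\lambda_1\le K\lambda_2$. For $Z=\frac12(A_1+iA_2)$ one computes $Z\bar z=\frac12(\lambda_1+\lambda_2)$ and $|Zz|=\frac12(\lambda_1-\lambda_2)$. Hence
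\begin{equation}\label{Z}
Z=a(\db-\mu\p),\qquad a>0,\quad a,\ a^{-1}\in L^\infty,\quad|\mu|\le\frac{K-1}{K+1}.
\end{equation}
Outside $B_1$ we put $a=1$ and $\mu=0$.

In the spin frame the connection terms in $\mathfrak d(\eta)$ cancel, again because $\gamma_\al\gamma_1\gamma_2$ is skew. Taking $v=0$ in~\eqref{variation} thus gives
\[
\gamma_\al\big(A_\al\cdot\na\psi+\diverg(A_\al\psi)\big)=\sqrt{\det g}\,G_1
\]
in distributions. We identify the spinor fiber with $\CC^2$ by the orthogonal complex structure $\gamma_1^{-1}\gamma_2$ and multiply by $\frac14\gamma_1^{-1}$. The result is
\begin{equation}\label{E2}
\cD\psi:=\tfrac12\big(Z\cdot\na\psi+\diverg(Z\psi)\big)=G,\qquad|G|\le C|G_1| .
\end{equation}

Finally, let $\star$ be the Hodge operator of $g$ and let $u$ be a real one-form, possibly vector valued. The form $u+i\star u$ annihilates $e_1+ie_2$, and hence $Z$. So there is a function $\Phi$ with
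\begin{equation}\label{forms}
u+i\star u=\Phi\,(\dd z+\mu\dd\bar z),\qquad|\Phi|\asymp|u|,\qquad \dd u+i\dd{\star u}=\cL\Phi\,\dd\bar z\wedge\dd z .
\end{equation}

\section{Regularity of weak solutions}\label{sec:reg}

In this section we prove Theorem~\ref{main}. We work in a chart as in Section~\ref{local}, centered at an arbitrary point of $M$.

\subsection{}
The spinor equation is inverted by the following lemma, whose proof is postponed to Section~\ref{sec:lemma}.

\begin{lemma}\label{dirac}
Let $Z$ satisfy~\eqref{Z} on $\CC$, with $\mu$ compactly supported. There is a linear operator $\cG$ which is bounded from $L^m$ to $L^r$, and from $L^{m,\infty}$ to $L^{r,\infty}$, whenever
\begin{equation}\label{range}
\Big|\frac1r-\frac14\Big|<\frac1{4K},\qquad\frac1m=\frac1r+\frac12 .
\end{equation}
If $\psi\in W^{1,4/3}(\CC)$ has compact support and $\cD\psi\in L^{4/3,\infty}$, then $\psi=\cG\cD\psi$.
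\end{lemma}

\subsection{}
We first write the equations as a linear system. On a small disc about the origin take the frame $E$ of Lemma~\ref{frame} and put $u=E^T\dd\phi$. Since $\dd\phi=Eu$, we have
\[
\dd u=\dd E^T\wedge\dd\phi=-\omega\wedge u .
\]
Testing~\eqref{E1} with $X=E\varphi$, where $\varphi$ is smooth, compactly supported and $\R^n$-valued, gives
\[
\int\la u+E^TV,\dd\varphi+\omega\varphi\ra_g\dd\vol_g=\int\la E^Tf,\varphi\ra\dd\vol_g .
\]
Thus $\dd{\star(u+E^TV)}$ is an integrable form bounded by $C(|\omega||u|+|\omega||V|+|f|)$. Define $\Phi$ by~\eqref{forms}, so that $|\Phi|\asymp|\dd\phi|$, and set
\[
\fa=|\omega|+|\psi|^2\in L^{2,1}.
\]
By~\eqref{growth} and~\eqref{E2} we arrive at
\begin{equation}\label{system}
\cL\Phi=\diverg W+H,\qquad\cD\psi=G,
\end{equation}
with
\[
|W|\le C\fb|\psi|,\qquad|H|\le C\fa(|\Phi|+\fb|\psi|),\qquad|G|\le C\fb(|\Phi|+\fb|\psi|).
\]
If two vectors satisfy $|x|\le C|y|$, then $x=My$ for the matrix $M=xy^*/|y|^2$ of norm at most $C$, with $M=0$ if $y=0$. Hence there are bounded measurable matrix fields $M_1,M_2,M_3$ such that
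\begin{equation}\label{linear}
W=M_1(\fb\psi),\qquad H=\fa M_2(\Phi,\fb\psi),\qquad G=\fb M_3(\Phi,\fb\psi).
\end{equation}
From now on $\fa$, $\fb$ and the $M_i$ are regarded as given coefficients. They satisfy
\begin{equation}\label{small}
\eps(\delta):=\|\fa\|_{L^{2,1}(B_\delta)}+\|\fb\|_{L^{4,\infty}(B_\delta)}\to0\qquad\text{as }\delta\to0 .
\end{equation}
For $\fa$ and $|\psi|$ this is the absolute continuity of the norms of $L^{2,1}$ and $L^4$. For $\chi$ it follows from~\eqref{G}, which gives $\sup_\lambda\lambda^4\min\{|B_\delta|,\vol\{|\chi|>\lambda\}\}\to0$.

\subsection{}
For $2\le s<\frac{4K}{2K-1}$ define $r(s)$ by $\frac1{r(s)}=\frac1s-\frac14$. As $s$ runs through this interval, $r(s)$ runs through $[4,\frac{4K}{K-1})$. Note also that $s<\frac{2K}{K-1}$. Consider the Banach spaces
\[
\cY_s=L^{s,\infty}(B_\delta,\CC^n)\times L^{r(s),\infty}(B_\delta,\CC^{2L})\subset\cY_2
\]
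and the linear operator
\[
T(y_1,y_2)=\Big(\cS\big[M_1(\fb y_2)\big]+\cT\big[\fa M_2(y_1,\fb y_2)\big],\ \cG\big[\fb M_3(y_1,\fb y_2)\big]\Big).
\]
Here the arguments are extended by zero and the result is restricted to $B_\delta$.

Suppose $\eps(\delta)\le1$ and $\|(y_1,y_2)\|_{\cY_s}\le1$. By Section~\ref{lorentz}, each of the following has norm at most $C_s\eps(\delta)$:
\begin{itemize}
\item $M_1(\fb y_2)$ in $L^{s,\infty}$;
\item $\fa M_2(y_1,\fb y_2)$ in $L^1$ if $s=2$, and in $L^{m,\infty}$ with $\frac1m=\frac1s+\frac12$ if $s>2$;
\item $\fb M_3(y_1,\fb y_2)$ in $L^{m,\infty}$ with $\frac1m=\frac1s+\frac14=\frac1{r(s)}+\frac12$.
\end{itemize}
Lemmas~\ref{beltrami} and~\ref{dirac} show that $T$ has norm at most $C_s\eps(\delta)$ on $\cY_s$, with $C_s$ independent of $\delta$. Fix $s>2$. By~\eqref{small} we can choose $\delta$ so that $T$ has norm at most $\frac12$ on both $\cY_2$ and $\cY_s$.

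Let $\zeta\in C_0^\infty(B_\delta)$ equal $1$ on $B_{\delta/2}$. Then~\eqref{system} gives
\[
\cL(\zeta\Phi)=\diverg(\zeta W)+\zeta H+H_0,\qquad\cD(\zeta\psi)=\zeta G+G_0,
\]
where
\[
H_0=(\db\zeta-\mu\p\zeta)\Phi-W\cdot\na\zeta,\qquad G_0=(Z\zeta)\psi .
\]
Both $H_0$ and $G_0$ are compactly supported and square integrable, so they lie in $L^m$ for every $m\le2$. Hence $y^0=(\cT H_0,\cG G_0)|_{B_\delta}\in\cY_s$. By~\eqref{linear} and the representation formulas in the two lemmas, $y=(\zeta\Phi,\zeta\psi)\in\cY_2$ solves
\[
y=Ty+y^0 .
\]
This equation has a solution in $\cY_s$, given by the Neumann series, and only one solution in $\cY_2$. Therefore $y\in\cY_s$.

Since the center and $s$ were arbitrary and $M$ is compact, we obtain $\dd\phi\in L^q$ for $q<\frac{4K}{2K-1}$ and $\psi\in L^r$ for $r<\frac{4K}{K-1}$. Morrey's embedding gives the H\"older continuity.

\subsection{}
We turn to assertion (1). If $\chi\in L^p$, the integrability just proved for $\psi$ shows that
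\[
|V|+|\psi|^2\in L^s\qquad\text{for all }s<q_* .
\]
Test~\eqref{E1} with $X=\Pi\varphi$, where $\varphi$ is now $\R^L$-valued, and use~\eqref{forms} with $u=\dd\phi$. This gives $\cL\Phi'=\diverg W'+H'$ with
\[
|\Phi'|\asymp|\dd\phi|,\qquad|W'|\le C|V|,\qquad|H'|\le C\big(|\dd\phi|^2+|V|^2+|\psi|^4\big).
\]
Let $\bar q=\sup\{q\mid\dd\phi\in L^q(M)\}$ and suppose $\bar q<q_*$. Because $\bar q>2$, we can choose
\[
2<q<\bar q<s<q_*\qquad\text{with}\qquad\frac2q<\frac1m:=\frac1s+\frac12 .
\]
Then $W'\in L^s$ and $H'\in L^{q/2}\subset L^m$. The errors caused by a cutoff lie in $L^2\subset L^m$ as before. Since $s<q_*\le\frac{2K}{K-1}$, Lemma~\ref{beltrami} gives $\dd\phi\in L^{s,\infty}$ near every point. This contradicts the definition of $\bar q$.

For (2), let $g=g_0$. Then $\mu=0$, $a$ is smooth in $B_1$, and $\cD=a\db+\frac12\db a$. We know that $\dd\phi,\chi\in L^q$ for all $q<4$ and $\psi\in L^r$ for all $r<\infty$. So $G\in L^m$ for all $m<2$ by~\eqref{growth}, and elliptic regularity for $\db$ gives $\psi\in W^{1,m}$. This completes the proof of Theorem~\ref{main}.\qed

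\begin{rmk}
Let $g$ be smooth and $4<p<\infty$. By assertion (1), $G\in L^m$ for some $m>2$, so $\psi$ is bounded and $V\in L^p$. Linear theory then gives $\phi\in W^{1,p}$ and $\psi\in W^{1,p/2}$, as in~\cite{JWZ}. If $\chi$ is smooth too, the usual bootstrap recovers the theorem of~\cite{JKTWZ}.
\end{rmk}

\section{Singular solutions}\label{sec:ex}

\subsection{}
Identify the sphere without its poles with the cylinder of points $(t,\theta)\in\R\times\R/2\pi\mathbb Z$, and put
\[
g_0=\frac{K^2\dd t^2+\dd\theta^2}{\cosh^2Kt},\qquad g=\frac{\dd t^2+\dd\theta^2}{\cosh^2Kt}.
\]
Then $g_0$ is the round metric, and $g$ is bounded and measurable with distortion $K$. The distance to the nearer pole is comparable to $e^{-K|t|}$, and the area element to $e^{-2K|t|}\dd t\dd\theta$. Let $c\colon\R\to N$ be a unit speed geodesic.

Our solutions are generated by a Lipschitz function $\beta\colon\R\to\R$ with
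\[
w:=\tfrac12\cos2\beta-\beta'\ge0 .
\]
Given $\beta$, define $\kappa$ and $\rho>0$, with $\rho(0)=1$, by one of the rules
\begin{align}
\kappa&=\sqrt{w/6},&\rho'/\rho&=\tfrac12\sin2\beta,\label{ruleI}\\
\kappa&=\tfrac12e^{i\pi/4}\sqrt w,&\rho'/\rho&=\tfrac12\sin2\beta+\tfrac12w.\label{ruleII}
\end{align}
Let $u$ be a primitive of $2\rho\operatorname{Re}\kappa$, so that $u'\asymp\rho\sqrt w$.

\begin{lemma}\label{ode}
Suppose that $\rho\in L^{4/3}(\R)\cap L^\infty(\R)$ and $(w\cosh Kt)^{1/2}\in L^{4,\infty}(S^2)$. Then there are a gravitino $\chi=Q\chi$ and a critical point $(\phi,\psi)\in\cX$ on $(S^2,g)$ with
\[
\phi=c(u(t)),\qquad|\psi|=\rho\,(\cosh Kt)^{1/2},\qquad|\chi|\asymp(w\cosh Kt)^{1/2}.
\]
\end{lemma}

\begin{proof}
We first solve the equations on the flat cylinder. In the frame $(\p_t,\p_\theta)$, spinors for the spin structure of the sphere are $\mathbb H$-valued functions which are antiperiodic in $\theta$. The Dirac operator is $i\p_t+j\p_\theta$. Put
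\[
\sigma_0=e^{i\beta}e^{-j\theta/2},\qquad\sigma=\rho\sigma_0,\qquad\psi=\sigma\otimes\dot c(u),\qquad\chi^1=\kappa\sigma_0,\qquad\chi^2=ji\chi^1 .
\]
Then $i\chi^1+j\chi^2=0$ and $|\chi|^2=2|\kappa|^2$. Moreover $\la\chi^1,\sigma\ra=\rho\operatorname{Re}\kappa$ and $\la\chi^2,\sigma\ra=0$, so $\dd\phi+V=0$.

The field $\dot c(u)$ is parallel along $\phi$. All curvature terms in~\eqref{EL} vanish, because $\dot c$ is inserted twice into a skew-symmetric pair of arguments. The first equation therefore holds, and the second reads
\[
(i\p_t+j\p_\theta)\sigma=2|\kappa|^2\sigma+2u'\chi^1 .
\]
Since $je^{i\beta}=e^{-i\beta}j$, we have $j\p_\theta\sigma=\frac12e^{-2i\beta}\sigma$. The equation becomes
\[
i\frac{\rho'}\rho-\beta'+\frac12e^{-2i\beta}=4|\kappa|^2+2\kappa^2 ,
\]
which holds under both~\eqref{ruleI} and~\eqref{ruleII}.

Now multiply $\psi$ and $\chi^\al$ by $(\cosh Kt)^{1/2}$. By conformal invariance we get a solution for $g$ away from the poles. As $\beta'$, $\rho'/\rho$ and $u'$ are bounded, $|\psi|+|\na^0\psi|\le C\rho\,(\cosh Kt)^{3/2}$. Hence
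\[
\int|\dd\phi|^2\dd\vol\le C\int_\R\rho^2\dd t,\qquad\int\big(|\psi|+|\na^0\psi|\big)^{4/3}\dd\vol\le C\int_\R\rho^{4/3}\dd t .
\]
Points are removable for these Sobolev spaces, so $(\phi,\psi)\in\cX$.

In the first variation~\eqref{variation}, the coefficients of $(v,\eta)$ are integrable and those of their derivatives are square integrable. Multiply $(v,\eta)$ by logarithmic cutoffs which vanish near the poles, tend to $1$ boundedly almost everywhere, and have Dirichlet energy tending to zero. In the limit we see that the first variation vanishes for all $(v,\eta)$.
\end{proof}

\subsection{}
To prove Theorem~\ref{necessity} we take $K=1$ and concentrate the gravitino on a sparse sequence of annuli.

Choose $c_0>0$ and $\lambda_k\nearrow\infty$ with $D(\lambda_k)\ge c_0\lambda_k^{-4}$, and define $t_k$ by $4\pi e^{-2t_k}=c_0\lambda_k^{-4}$. After passing to a subsequence, $t_1\ge0$ and $d_k:=t_{k+1}-t_k-1\ge4k$. Put
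\[
I_k=[t_k,t_k+1],\qquad m_k=t_k+1+\frac{d_k}2+\frac1k .
\]
Let $\beta=\frac\pi4$ for $t\le t_1$, let
\[
\beta(t)=\tfrac12\arctan\sinh(t-m_k)\qquad\text{on the gap }[t_k+1,t_{k+1}],
\]
and interpolate linearly on each $I_k$. On a gap, $2\beta'=\cos2\beta=1/\cosh(t-m_k)$ and $\sin2\beta=\tanh(t-m_k)$. Thus $w=0$ outside $\bigcup I_k$. On $I_k$ the function $\beta$ decreases from the positive value $\frac\pi4-O(e^{-k})$ to the negative value $-\frac\pi4+O(e^{-k})$. So $w\asymp1$ there, uniformly in $k$.

We use rule~\eqref{ruleI}. Because the sine is odd, $\log\rho$ changes by $O(e^{-k})$ across $I_k$. Across the following gap it changes by
\[
\frac12\log\frac{\cosh(d_k/2-1/k)}{\cosh(d_k/2+1/k)}=-\frac1k+O(e^{-k}).
\]
Hence $\rho\asymp1/k$ on $I_k$. On the gap, $\rho$ is a multiple of $\cosh^{1/2}(t-m_k)$, and therefore
\[
\rho(t)\le Ck^{-1}e^{-\operatorname{dist}(t,\,I_k\cup I_{k+1})/2}.
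\]
For $t\le t_1$ we have $\rho=e^{t/2}$. It follows that $\rho$ is bounded and $\int\rho^{4/3}\dd t\le C\sum k^{-4/3}<\infty$.

On $I_k$ we have $(w\cosh t)^{1/2}\le C\lambda_k$. Given $\lambda>0$, let $k$ be the first index with $\lambda_k>\lambda$. The set $\{(w\cosh t)^{1/2}>C\lambda\}$ lies in the cap $\{t\ge t_k\}$, whose area is at most
\[
4\pi e^{-2t_k}=c_0\lambda_k^{-4}\le\min\{D(\lambda),\,c_0\lambda^{-4}\}.
\]
So Lemma~\ref{ode} applies, and $\chi$ has the required distribution.

Finally, $u$ is nondecreasing and gains an amount comparable to $1/k$ on $I_k$. Thus $u(t)\to\infty$. The image of every punctured neighborhood of the pole $t=+\infty$ contains a geodesic ray, and so has diameter at least the injectivity radius of $N$. As $\phi$ is continuous away from the poles, it has no continuous representative.\qed

\subsection{}
We now prove Theorem~\ref{sharp}. Put
\[
\frac1{q_1}=\frac1p+\frac{K-1}{4K},\qquad\ell=K\Big(\frac12-\frac2p\Big),\qquad\text{so that}\qquad K\Big(1-\frac2{q_1}\Big)=\frac12+\ell .
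\]
Let $\tau=1/q_1$ if $K>1$ and $\tau=1/3$ if $K=1$. In both cases $\tau>1/p$. Take $\beta=\frac\pi4$ for $t\le0$, and
\[
\beta=-\frac\pi4+\delta(t),\qquad\delta(t)=\frac\pi2e^{-2\ell t}(1+t)^{-2\tau}\qquad\text{for }t\ge0 .
\]
Then $w=0$ for $t<0$. For $t>0$, rule~\eqref{ruleII} gives
\begin{equation}\label{asym}
w=\tfrac12\sin2\delta-\delta'\asymp\delta,\qquad\frac{\rho'}\rho+\frac12=\sin^2\delta+\frac w2\asymp\delta .
\end{equation}
Thus $\rho$ decays exponentially at both ends, while $\Gamma(t):=e^{t/2}\rho(t)\ge1$ for $t\ge0$. Furthermore, for $t>0$,
\[
(w\cosh Kt)^{1/2}\asymp e^{2Kt/p}(1+t)^{-\tau},
\]
and this function belongs to $L^p(S^2)$. Lemma~\ref{ode} yields a critical point with $\chi\in L^p$ and
\begin{equation}\label{uprime}
u'(t)\asymp\Gamma(t)\,(1+t)^{-\tau}e^{-K(1-2/q_1)t}\qquad(t>0).
\end{equation}

For large $t$, the distance from $\phi(t,\theta)$ to the value of $\phi$ at the pole is $\int_t^\infty u'$. So~\eqref{uprime} excludes every H\"older exponent above $1-2/q_1$. Also
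\begin{equation}\label{diverge}
\int_{\{t>0\}}|\dd\phi|^{q_1}\dd\vol\asymp\int_0^\infty e^{K(q_1-2)t}|u'|^{q_1}\dd t\asymp\int_0^\infty\Gamma^{q_1}(1+t)^{-\tau q_1}\dd t .
\end{equation}
If $K>1$, then $\tau q_1=1$ and this integral diverges. In that case $|\psi|\asymp e^{(K-1)|t|/2}$ for $t<0$, so $\psi\notin L^{4K/(K-1)}$. This proves (2).

If $K=1$ and $p=4$, then $\delta\asymp(1+t)^{-2/3}$. By~\eqref{asym}, $\Gamma\ge\exp(c_1t^{1/3})$ for large $t$ and some $c_1>0$. Again~\eqref{diverge} diverges, and~\eqref{uprime} shows that $\phi\notin C^{0,1/2}$. Moreover $|\psi|\asymp\Gamma$ is unbounded. It is not in $W^{1,2}$, since a $W^{1,2}$ function of $t$ alone is $O(t^{1/2})$. This proves (3), and also (1) when $q_*=q_1$.

In the remaining case $K>1$ and $q_*=\frac{2K}{K-1}$. Take $\chi=0$, $\psi=0$ and
\[
\phi(t,\theta)=\Big(\frac{\cos\theta}{\cosh t},\frac{\sin\theta}{\cosh t},\tanh t\Big).
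\]
This is the familiar radial stretching. It is conformal for $g$ and has finite energy, so it is a critical point by the cutoff argument of Lemma~\ref{ode}. At distance $d$ from a pole, $|\dd\phi|\asymp d^{1/K-1}$, and $\phi$ differs from its value at the pole by an amount comparable to $d^{1/K}$. Hence $\phi\notin W^{1,q_*}$, and $\phi\notin C^{0,\al}$ for $\al>1/K=1-2/q_*$.\qed

\section{Proof of Lemma~\ref{dirac}}\label{sec:lemma}

We use two known results. The first is a consequence of Astala's area distortion theorem, see~\cite{Astala,AIS} and~\cite[Section 13.4]{AIM}. If $\mathcal J$ is the Jacobian of a $K$-quasiconformal homeomorphism of $\CC$, then for every disc $B$
\begin{equation}\label{astala}
\fint_B\mathcal J^\tau\le C(K,\tau)\Big(\fint_B\mathcal J\Big)^\tau,\qquad-\frac1{K-1}<\tau\le1 .
\end{equation}
The second is the theorem of Muckenhoupt and Wheeden on Riesz potentials~\cite{MW}. Let $1<m<2$ and $\frac1r=\frac1m-\frac12$, let $m'$ be the conjugate exponent of $m$, and suppose that a weight $\nu$ satisfies
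\begin{equation}\label{Apq}
\sup_B\Big(\fint_B\nu^r\Big)^{1/r}\Big(\fint_B\nu^{-m'}\Big)^{1/m'}\le C_0 .
\end{equation}
Then $\|\nu\,(|z|^{-1}*|f|)\|_{L^r}\le C(m,C_0)\|\nu f\|_{L^m}$.

\begin{proof}[Proof of Lemma~\ref{dirac}]
The operator $\cD$ acts componentwise, so we consider complex valued functions.

\textbf{Step 1:} Assume that $a$ and $\mu$ are smooth. We construct $\cG$ with bounds which depend only on $K$, $r$ and the supremum norms of $a$ and $a^{-1}$.

There is a smooth $K$-quasiconformal diffeomorphism $F$ of $\CC$ with $\db F=\mu\p F$, see~\cite[Chapter 5]{AIM}. Its Jacobian is $J=(1-|\mu|^2)|\p F|^2>0$. Let $\Theta$ be a smooth square root of the nowhere vanishing function $\p F/a$. Then
\[
2\Theta\,\cD\Theta=\diverg(\Theta^2Z)=\db\p F-\p\db F=0 .
\]
We also have $ZF=0$ and $Z\bar F=a(1-|\mu|^2)\overline{\p F}$. This yields the transformation law of half-order differentials,
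\begin{equation}\label{law}
\cD\big(\Theta\cdot(\tilde\psi\circ F)\big)=\Theta\,(Z\bar F)\,(\db\tilde\psi)\circ F,\qquad|\Theta|\asymp J^{1/4},\quad|\Theta\,Z\bar F|\asymp J^{3/4}.
\end{equation}
Given $G$, define $\tilde G$ by $G=\Theta\,(Z\bar F)\,\tilde G\circ F$, and set
\[
\cG G=\Theta\cdot(\cC\tilde G)\circ F .
\]
By~\eqref{law}, $\cG\cD\psi=\psi$ for every compactly supported $\psi\in W^{1,m}$.

Let $\mathcal J$ be the Jacobian of $F^{-1}$ and put $\nu=\mathcal J^{1/r-1/4}=\mathcal J^{1/m-3/4}$. A change of variables gives
\[
\|\cG G\|_{L^r}\asymp\|\nu\,\cC\tilde G\|_{L^r},\qquad\|G\|_{L^m}\asymp\|\nu\tilde G\|_{L^m}.
\]
Since $\frac1r+\frac1{m'}=\frac12$, we have $\nu^r=\mathcal J^{1-r/4}$ and $\nu^{-m'}=\mathcal J^{1-m'/4}$. Condition~\eqref{range} says exactly that $r$ and $m'$ are both less than $\frac{4K}{K-1}$. So~\eqref{astala} applies to both powers, and the product in~\eqref{Apq} is at most
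\[
C\Big(\fint_B\mathcal J\Big)^{\frac1r-\frac14+\frac1{m'}-\frac14}=C .
\]
The theorem of Muckenhoupt and Wheeden now gives $\|\cG G\|_{L^r}\le C\|G\|_{L^m}$.

\textbf{Step 2:} In the general case let $\varrho_\eps$ be a standard nonnegative mollifier and $Z_\eps=\varrho_\eps*Z$. Then
\[
Z_\eps=a_\eps(\db-\mu_\eps\p),\qquad a_\eps=\varrho_\eps*a,\qquad\mu_\eps=\frac{\varrho_\eps*(a\mu)}{\varrho_\eps*a}.
\]
Because $a$ is positive, $Z_\eps$ satisfies~\eqref{Z} with the same bounds. Let $\cD_\eps$ and $\cG_\eps$ be the corresponding operators.

The $\cG_\eps$ are uniformly bounded from $L^{4/3}$ to $L^4$, so they converge in the weak operator topology along a sequence $\eps\to0$, which we fix. By density and the uniform bounds of Step 1, $\cG_\eps G$ then converges weakly in $L^r$ for every pair $(m,r)$ in~\eqref{range} and every $G\in L^m$. Call the limit $\cG G$. Being a limit in distributions, it does not depend on the pair. Thus $\cG$ is bounded from $L^m$ to $L^r$ in the open range~\eqref{range}, and by interpolation from $L^{m,\infty}$ to $L^{r,\infty}$.

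\textbf{Step 3:} It remains to prove the representation formula. Let $\psi$ be as in the lemma and choose $(m,r)$ in~\eqref{range} with $m<\frac43$. By compactness of the support, $\psi\in W^{1,m}$ and $\cD\psi\in L^m$. Consequently $\diverg(Z\psi)=2\cD\psi-Z\cdot\na\psi\in L^m$. We claim that
\begin{equation}\label{friedrichs}
\cD_\eps\psi\to\cD\psi\qquad\text{in }L^m .
\end{equation}

We use the commutator argument of Friedrichs and DiPerna--Lions~\cite{DL}, here with the derivative available on the function and not on the vector field. For $\varphi\in W^{1,m}(\CC)$ put
\begin{align*}
R_\eps\varphi(x)&=\diverg(Z_\eps\varphi)(x)-\varrho_\eps*\diverg(Z\varphi)(x)\\
&=Z_\eps\cdot\na\varphi(x)+\int\big(\varphi(x)-\varphi(x-y)\big)\,Z(x-y)\cdot\na\varrho_\eps(y)\dd y .
\end{align*}
Since $\|\varphi-\varphi(\cdot-y)\|_{L^m}\le|y|\,\|\na\varphi\|_{L^m}$, we have $\|R_\eps\varphi\|_{L^m}\le C\|Z\|_{L^\infty}\|\na\varphi\|_{L^m}$ uniformly in $\eps$.

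If $\varphi\in C_0^\infty$, the integral tends to $-Z\cdot\na\varphi(x)$ at every Lebesgue point of $Z$, because $\int y_k\p_l\varrho_\eps\dd y=-\delta_{kl}$. The functions $R_\eps\varphi$ are uniformly bounded and supported in a fixed compact set, so they tend to zero in $L^m$. By density the same is true for every $\varphi\in W^{1,m}$. Therefore
\[
2\cD_\eps\psi=Z_\eps\cdot\na\psi+\varrho_\eps*\diverg(Z\psi)+R_\eps\psi\to2\cD\psi\qquad\text{in }L^m,
\]
which is~\eqref{friedrichs}.

Finally, Step 1 gives
\[
\psi=\cG_\eps\cD_\eps\psi=\cG_\eps\cD\psi+\cG_\eps(\cD_\eps\psi-\cD\psi).
\]
The first term on the right converges weakly in $L^r$ to $\cG\cD\psi$, and the second tends to zero by~\eqref{friedrichs}. Hence $\psi=\cG\cD\psi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} L.~Appolloni and B.~Sharp, \emph{A note on moving frames along Sobolev maps and the regularity of weakly harmonic maps}, arXiv:2502.18078.

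\bibitem{Astala} K.~Astala, \emph{Area distortion of quasiconformal mappings}, Acta Math. 173 (1994), 37--60.

\bibitem{AIM} K.~Astala, T.~Iwaniec and G.~Martin, \emph{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton University Press, 2009.

\bibitem{AIS} K.~Astala, T.~Iwaniec and E.~Saksman, \emph{Beltrami operators in the plane}, Duke Math. J. 107 (2001), 27--56.

\bibitem{BL} J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation Spaces}, Springer, 1976.

\bibitem{BG} J.-P.~Bourguignon and P.~Gauduchon, \emph{Spineurs, op\'erateurs de Dirac et variations de m\'etriques}, Comm. Math. Phys. 144 (1992), 581--599.

\bibitem{CJLW} Q.~Chen, J.~Jost, J.~Li and G.~Wang, \emph{Dirac-harmonic maps}, Math. Z. 254 (2006), 409--432.

\bibitem{ChenLi} W.~Chen and C.~Li, \emph{Methods on Nonlinear Elliptic Equations}, American Institute of Mathematical Sciences, 2010.

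\bibitem{DL} R.~J.~DiPerna and P.-L.~Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989), 511--547.

\bibitem{Helein} F.~H\'elein, \emph{Harmonic Maps, Conservation Laws and Moving Frames}, 2nd ed., Cambridge University Press, 2002.

\bibitem{IW} W.~Ishizuka and C.~Wang, \emph{Harmonic maps from manifolds of $L^\infty$-Riemannian metrics}, Calc. Var. Partial Differential Equations 32 (2008), 387--405.

\bibitem{JKTWZ} J.~Jost, E.~Ke\ss ler, J.~Tolksdorf, R.~Wu and M.~Zhu, \emph{Regularity of solutions of the nonlinear sigma model with gravitino}, Comm. Math. Phys. 358 (2018), 171--197; arXiv:1610.02289.

\bibitem{JKTWZ2} J.~Jost, E.~Ke\ss ler, J.~Tolksdorf, R.~Wu and M.~Zhu, \emph{Symmetries and conservation laws of a nonlinear sigma model with gravitino}, J. Geom. Phys. 128 (2018), 185--198; arXiv:1703.06851.

\bibitem{JWZ} J.~Jost, R.~Wu and M.~Zhu, \emph{Coarse regularity of solutions to a nonlinear sigma-model with $L^p$ gravitino}, Calc. Var. Partial Differential Equations 56 (2017); arXiv:1701.01995.

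\bibitem{LN} F.~Leonetti and V.~Nesi, \emph{Quasiconformal solutions to certain first order systems and the proof of a conjecture of G.~W.~Milton}, J. Math. Pures Appl. 76 (1997), 109--124.

\bibitem{MW} B.~Muckenhoupt and R.~Wheeden, \emph{Weighted norm inequalities for fractional integrals}, Trans. Amer. Math. Soc. 192 (1974), 261--274.

\bibitem{ONeil} R.~O'Neil, \emph{Convolution operators and $L(p,q)$ spaces}, Duke Math. J. 30 (1963), 129--142.

\bibitem{Riviere} T.~Rivi\`ere, \emph{Conservation laws for conformally invariant variational problems}, Invent. Math. 168 (2007), 1--22.

\bibitem{WangXu} C.~Wang and D.~Xu, \emph{Regularity of Dirac-harmonic maps}, Int. Math. Res. Not. (2009), 3759--3792.

\end{thebibliography}

\end{document}
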